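\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathsf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathsf{A}_{-}}
\newcommand{\sa}{\mathsf{a}_{+}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\ca}{\text{\normalfont\scshape a}}
\newcommand{\cb}{\text{\normalfont\scshape b}}
\newcommand{\cd}{\text{\normalfont\scshape d}}
\newcommand{\bh}{\boldsymbol{h}}
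\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\qdet}{\operatorname{det}_{q}}

\begin{document}

\begin{center}
\textbf{\LARGE A short proof of the separation of variables theorem for cyclic
representations of the 6-vertex reflection algebra}

\vspace{30pt}
Claude. Autonomous unpublished manuscript
\vspace{30pt}
\end{center}

\begin{itemize}
\item[ ] \textbf{Abstract.} Maillet, Niccoli and Pezelier have characterized the
eigenvalues and eigenstates of the open Bazhanov--Stroganov chain with one general
boundary matrix, one triangular boundary matrix and one constraint per site. We give
a short proof of their theorem. The operator which defines the separated variables is
a triangular matrix in the original tensor basis, so its spectrum is read on the
diagonal. Its left eigenbasis turns the spectral problem into a Vandermonde system of
operator equations. Cramer's rule then yields the eigenvalues, the right and left
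eigenstates and their orthogonality relations together, with no second representation
to construct and no measure to compute. One corner entry of the separated equations
is in general incorrect in the original statement. We prove the theorem with the
correct entry, for which an appendix gives a closed formula.
\end{itemize}

\newpage\tableofcontents\newpage

\section{Introduction}

Integrable chains with boundaries are governed by the reflection equation
\cite{Che84,Skl88}. When the boundary matrices are not diagonal, Sklyanin's separation
of variables (SoV) \cite{Skl92} gives access to their whole spectrum; see
\cite{FSW08,Nic12,FKN14,KMN14} for spin $1/2$. Maillet, Niccoli and Pezelier
\cite{MNP1} brought this method to the cyclic representations built on the
Bazhanov--Stroganov Lax operator \cite{BS90}. Their main result is Theorem 5.1 of
\cite{MNP1}. It says that the transfer matrix on $\N$ sites has simple spectrum, that
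its eigenvalues are the solutions of $\N$ determinant equations in an explicit class of
polynomials, and that its left and right eigenstates have factorized coefficients
obeying orthogonality relations.

Let us recall how this is obtained there. A left and a right eigenbasis of the
generator $\cB(\lambda)$ of the reflection algebra are built from two reference
states, with two sets of exchange relations, and the other generators are represented
in each basis by interpolation. The scalar products of the two bases, which form the
SoV measure, are computed by a recursion. The spectral problem is then solved once in
each basis, the two resulting determinants are shown to agree, and the orthogonality
relations are obtained by an argument of \cite{GMN12}.

The sequel \cite{MNP2} follows the same scheme after a gauge transformation, for general
boundaries and almost all parameters. A later method generates the SoV basis from the
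transfer matrices themselves \cite{MN18,MN19a}. For reflection algebras it was developed
for fundamental representations and generic parameters \cite{MN19b}, which does not
cover the present theorem. Functional relations for the eigenvalues of the cyclic open
chain were derived by fusion in \cite{Xu16}.

Our proof uses two elementary facts. The first is that $\cB(\lambda)$ is triangular in the
tensor basis, which diagonalizes it before any eigenstate is written down. For the bulk
generators of spin chains such triangularity is well known, see e.g.\ \cite{MS96}. The
second is that a cofactor of the $n$-th row of a Vandermonde matrix does not contain
the $n$-th variable. It therefore commutes with the $n$-th separated operator, and
Cramer's rule can be read from the right as well as from the left. This one line
replaces the construction of the right representation, the computation of the measure,
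the second solution of the spectral problem and the comparison of determinants.
Cramer's rule is the classical tool for multiparameter eigenvalue problems \cite{Atk72}.
It was used in \cite{ER03,BT02} to produce commuting Hamiltonians from separated
equations, and related derivations of the measure from Baxter equations appear in
\cite{CGL19,GLRV19}. Between the two steps we keep, as in \cite{Nic12,MNP1}, Sklyanin's
argument that $\cA(\lambda)$ shifts the zeros of $\cB(\lambda)$. The proof takes nothing
from the literature except the Yang--Baxter and reflection equations.

The statement of \cite{MNP1} needs a correction. Each separated variable runs around a
cycle, and the coefficient which closes the cycle cannot be fixed by normalizing the
basis. The value given to it in \cite{MNP1} is right under the additional constraints of
section 6 of that paper, but not in general. We prove the theorem with the right
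coefficient and without these additional constraints, and we compare the two statements
in section \ref{sec:compare}.

Sections 2 and 3 set up the Yang--Baxter and reflection algebras. In section 4 we
diagonalize $\cB(\lambda)$ and describe its left eigenbasis. Section 5 contains the
theorem and its proof, and section 6 deduces a Baxter equation from it. The appendix
evaluates the closing coefficient. Its value is not needed in the proof of the theorem.

\section{The cyclic Yang--Baxter algebra and its triangular generators}

This section fixes the bulk notation, which is close to that of \cite{MNP1}, and proves the
triangularity. Let $p\geq3$ be odd, let $q$ be a primitive $p$-th root of unity, and fix
$q^{1/2}$. We write
\begin{equation}
[z]=z-z^{-1},\qquad \Lambda=\Lambda(\lambda)=\lambda^{2}+\lambda^{-2},\qquad X=q+q^{-1}.
\end{equation}
The quantum space is $\cH=(\mathbb{C}^{p})^{\otimes\N}$. At site $n$ we take a basis
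$|k,n\rangle$, $k\in\mathbb{Z}/p\mathbb{Z}$, and set $v_n|k,n\rangle=q^{k}|k,n\rangle$ and
$u_n|k,n\rangle=|k-1,n\rangle$, so that $u_nv_n=qv_nu_n$. The Lax operator is
\begin{equation}
L_n(\lambda)=\begin{pmatrix}
\lambda\alpha_nv_n-\beta_n\lambda^{-1}v_n^{-1}&u_n(q^{-1/2}a_nv_n+q^{1/2}b_nv_n^{-1})\\
u_n^{-1}(q^{1/2}c_nv_n+q^{-1/2}d_nv_n^{-1})&\gamma_n\lambda^{-1}v_n-\delta_n\lambda v_n^{-1}
\end{pmatrix},
\end{equation}
with nonzero parameters such that $\alpha_n\gamma_n=a_nc_n$ and $\beta_n\delta_n=b_nd_n$. Put
\begin{gather}
M(\lambda)=L_\N(\lambda q^{-1/2})\cdots L_1(\lambda q^{-1/2})
=\begin{pmatrix}A(\lambda)&B(\lambda)\\C(\lambda)&D(\lambda)\end{pmatrix},\\
\hat M(\lambda)=(-1)^{\N}\begin{pmatrix}D(1/\lambda)&-B(1/\lambda)\\-C(1/\lambda)&A(1/\lambda)\end{pmatrix}.
\end{gather}
It is known \cite{BS90} that
\begin{equation}\label{RMM}
R_{12}(\lambda/\nu)M_1(\lambda)M_2(\nu)=M_2(\nu)M_1(\lambda)R_{12}(\lambda/\nu),\qquad
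R(\lambda)=\begin{pmatrix}{[q\lambda]}&&&\\&[\lambda]&[q]&\\&[q]&[\lambda]&\\&&&[q\lambda]\end{pmatrix}.
\end{equation}

The theorem concerns the representations with $a_n^p+b_n^p=0$. From now on we therefore assume
\begin{equation}\label{nilp}
b_n=-q^{2j_n-1}a_n,\qquad j_n\in\{0,\dots,p-1\}.
\end{equation}
Choose $\mu_n$ with $\mu_n^2=q^{2-2j_n}\beta_n/\alpha_n$ (this is $\mu_{n,+}$ in \cite{MNP1}) and define
\begin{gather}
\xi_n^{(h)}=\mu_nq^{h+1/2},\qquad X_n^{(h)}=\Lambda(\xi_n^{(h)}),\\
a(\lambda)=\prod_{n=1}^{\N}\Big(\alpha_nq^{j_n-1}\lambda-\frac{\beta_nq^{1-j_n}}{\lambda}\Big),\qquad
d(\lambda)=\prod_{n=1}^{\N}\Big(\frac{\gamma_nq^{j_n-1}}{\lambda}-\delta_nq^{1-j_n}\lambda\Big).
\end{gather}
With $\qdet M(\lambda)=a(\lambda)d(\lambda/q)$ one has
\begin{equation}\label{inv}
M(q/\lambda)\hat M(\lambda)=\hat M(\lambda)M(q/\lambda)=(-1)^{\N}\qdet M(q^{1/2}/\lambda).
\end{equation}
For one site this is checked by multiplying the $2\times2$ matrices. The general case
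follows because $\hat M$ is the product of its one-site versions in the reverse order.

For $\bh=(h_1,\dots,h_\N)\in\{0,\dots,p-1\}^{\N}$ let
$|e_{\bh}\rangle=\otimes_n|j_n-1-h_n,n\rangle$. We order this basis lexicographically by
$(h_\N,\dots,h_1)$.

\begin{lemma}\label{lem:tri}
In this basis $A(\lambda)$ is lower triangular and $B(\lambda)$ is strictly lower
triangular. The diagonal entry $A_{\bh}(\lambda)$ of $A(\lambda)$ vanishes exactly at the
points $\pm\xi_n^{(h_n)}$, and
\begin{equation}\label{AhAh}
A_{\bh}(\lambda)A_{\bh}(1/\lambda)=(-1)^{\N}\prod_{n=1}^{\N}\alpha_n\beta_n\big(\Lambda-X_n^{(h_n)}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{nilp}, $(L_n)_{12}$ kills the vectors with $h_n=p-1$, and on the others it
raises $h_n$ by one. Expand the first row of $L_\N\cdots L_1$. Every term other than
$\prod_n(L_n)_{11}$ begins with $(L_\N)_{11}\cdots(L_{n+1})_{11}(L_n)_{12}$ for some $n$, so
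it strictly increases $\bh$. The remaining term is diagonal and gives
\[
A_{\bh}(\lambda)=\prod_n\big(\alpha_nq^{j_n-h_n-3/2}\lambda-\beta_nq^{h_n-j_n+3/2}/\lambda\big).\qedhere
\]
\end{proof}

In particular, the first covector $\langle\Omega|$ of the dual basis satisfies
\begin{equation}\label{vac}
\langle\Omega|A(\lambda)=a(\lambda q^{-1/2})\langle\Omega|,\qquad\langle\Omega|B(\lambda)=0 .
\end{equation}

\section{The associated reflection algebra}

Here we define the open chain and list the four relations that we shall use. With
$x=\lambda q^{-1/2}$, the boundary matrices are
\begin{equation}
K_-(\lambda)=\frac1{[\zeta_-]}\begin{pmatrix}{[\zeta_-x]}&\kappa_-e^{\tau_-}[x^2]\\
\kappa_-e^{-\tau_-}[x^2]&[\zeta_-/x]\end{pmatrix},\quad
K_+(\lambda)=\frac1{[\zeta_+]}\begin{pmatrix}{[\zeta_+qx]}&0\\
\kappa_+e^{-\tau_+}[q^2x^2]&[\zeta_+/(qx)]\end{pmatrix},
\end{equation}
where $\kappa_-\neq0$, while $\kappa_+$ may vanish. Their entries are denoted
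$a_\pm,b_\pm,c_\pm,d_\pm$. The boundary monodromy matrix and the transfer matrix are
\begin{equation}
\cU(\lambda)=M(\lambda)K_-(\lambda)\hat M(\lambda)
=\begin{pmatrix}\cA(\lambda)&\cB(\lambda)\\\cC(\lambda)&\cD(\lambda)\end{pmatrix},\qquad
\cT(\lambda)=\operatorname{tr}K_+(\lambda)\,\cU(\lambda).
\end{equation}
Both $K_-$ \cite{dVG93,GZ94} and $\cU$ \cite{Skl88} solve the reflection equation
\begin{equation}\label{RE}
R_{12}(\lambda/\nu)\,\cU_1(\lambda)R_{12}(\lambda\nu/q)\,\cU_2(\nu)
=\cU_2(\nu)R_{12}(\lambda\nu/q)\,\cU_1(\lambda)R_{12}(\lambda/\nu).
\end{equation}
The fourth, first and third entries of its first row read
\begin{gather}
\cB(\lambda)\cB(\nu)=\cB(\nu)\cB(\lambda),\label{BB}\\
{[\lambda\nu]}\big(\cA(\lambda)\cA(\nu)-\cA(\nu)\cA(\lambda)\big)
=[q]\big(\cB(\nu)\cC(\lambda)-\cB(\lambda)\cC(\nu)\big),\label{AA}\\
\big(\Lambda-\Lambda(\nu/q)\big)\cB(\lambda)\cA(\nu)-\big(\Lambda-\Lambda(\nu)\big)\cA(\nu)\cB(\lambda)
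=[q]\,\cB(\nu)\big([\lambda/\nu]\cD(\lambda)+[\lambda\nu/q]\cA(\lambda)\big).\label{AB}
\end{gather}
Choose $\alpha_-,\beta_-$ with $[\alpha_-\beta_-]=\zeta_-/\kappa_-$ and
$[\alpha_-/\beta_-]=-1/(\kappa_-\zeta_-)$, and set
\begin{equation}
g_-(\lambda)=\frac{\kappa_-}{[\zeta_-]}\,[\alpha_-x]\Big(\beta_-x+\frac1{\beta_-x}\Big),\qquad
\sA(\lambda)=g_-(\lambda)\,a(\lambda q^{-1/2})\,d(q^{-1/2}/\lambda).
\end{equation}
The matrix $K_-(q/\lambda)$ is the adjugate of $K_-(\lambda)$, and
$\det K_-(\lambda)=g_-(\lambda)g_-(q/\lambda)$. Together with \eqref{inv} this gives the last relation,
\begin{equation}\label{unit}
\cU(\lambda)\,\cU(q/\lambda)=\sA(\lambda)\sA(q/\lambda).
\end{equation}

\section{SoV representation of the reflection algebra}

We now diagonalize $\cB(\lambda)$ and compute the action of $\cA(\lambda)$ at its zeros. We assume
\begin{gather}
\mu_n^{4p}\neq1,\qquad\mu_n^{2p}\neq\mu_m^{\pm2p}\quad(n\neq m),\label{H1}\\
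\sA(1/\xi_n^{(h)})\neq0\qquad(0\leq h\leq p-2).\label{H2}
\end{gather}
By \eqref{H1}, the $p\N$ numbers $X_n^{(h)}$ differ from one another and from $\pm2$ and $\pm X$.

\subsection{The spectrum of $\cB(\lambda)$}

\begin{proposition}\label{prop:B}
The space $\cH^*$ is the direct sum of $p^{\N}$ lines $\ell_{\bh}$, where $\ell_{\bh}$ is the
eigenspace of the family $\cB(\lambda)$ for the eigenvalue
\begin{equation}\label{bh}
\cb_{\bh}(\lambda)=b_-(\lambda)\prod_{n=1}^{\N}\alpha_n\beta_n\big(\Lambda-X_n^{(h_n)}\big).
\end{equation}
The line $\ell_{\boldsymbol0}$ is spanned by $\langle\Omega|$.
\end{proposition}

\begin{proof}
We have
\[
\cB(\lambda)=(-1)^{\N}\big(A(\lambda),\,B(\lambda)\big)\,K_-(\lambda)
\begin{pmatrix}-B(1/\lambda)\\A(1/\lambda)\end{pmatrix}.
\]
By Lemma \ref{lem:tri} this operator is lower triangular, with diagonal entries
\eqref{bh}. These are distinct for generic $\lambda$, and the family commutes by \eqref{BB}.
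\end{proof}

\subsection{The SoV bases}

From now on the $h_n$ are shifted modulo $p$, and $\be_n$ is the $n$-th unit tuple. Let
\begin{equation}\label{left}
\langle\bh|=\langle\Omega|\prod_{n=1}^{\N}\prod_{k=0}^{h_n-1}
\frac{\cA(1/\xi_n^{(k)})}{\sA(1/\xi_n^{(k)})},\qquad
\Gamma_n=\langle\Omega|\prod_{k=0}^{p-1}\cA(1/\xi_n^{(k)})\,|e_{\boldsymbol0}\rangle,
\end{equation}
where the indices increase from left to right. The number $\Gamma_n$ is given in closed
form in \eqref{Gamma}. Put
\begin{equation}
\varrho_n^{(h)}=\sA(1/\xi_n^{(h)})\quad(0\leq h\leq p-2),\qquad
\varrho_n^{(p-1)}=\Gamma_n\Big/\prod_{h=0}^{p-2}\varrho_n^{(h)} .
\end{equation}

\begin{proposition}\label{prop:A}
The covector $\langle\bh|$ spans $\ell_{\bh}$, and
\begin{equation}\label{shift}
\langle\bh|\cA(\xi_n^{(h_n)})=\sA(\xi_n^{(h_n)})\langle\bh-\be_n|,\qquad
\langle\bh|\cA(1/\xi_n^{(h_n)})=\varrho_n^{(h_n)}\langle\bh+\be_n| .
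\end{equation}
\end{proposition}

\begin{proof}
Let $\psi\in\ell_{\bh}$ and $\nu=(\xi_n^{(h_n)})^{\pm1}$, so that $\psi\cB(\nu)=0$. We call
$\psi\mapsto\psi\cA(\nu)$ a step at site $n$. By \eqref{AB},
\[
\psi\cA(\nu)\,\cB(\lambda)=\frac{\Lambda-\Lambda(\nu/q)}{\Lambda-\Lambda(\nu)}\,
\cb_{\bh}(\lambda)\,\psi\cA(\nu),
\]
so the step maps $\ell_{\bh}$ into $\ell_{\bh\mp\be_n}$. Hence $\langle\bh|\in\ell_{\bh}$.

The steps in \eqref{left} are injective. Indeed, let $\nu=1/\xi_n^{(h_n)}$ with
$h_n\leq p-2$, and suppose that $\psi\cA(\nu)=0$. Then $\psi$ kills the first row of
$\cU(\nu)$. The matrix $\hat M(\nu)$ is invertible, since
$\qdet M(q^{1/2}/\nu)=a(\mu_nq^{h_n+1})d(\mu_nq^{h_n})$ is nonzero by \eqref{H1} and
\eqref{H2}. So $\psi$ kills the first row of $M(\nu)K_-(\nu)$, and in particular
$b_-(\nu)A(\nu)+d_-(\nu)B(\nu)$. This operator is triangular with nonzero diagonal, by
Lemma \ref{lem:tri} and \eqref{H1}. Thus $\psi=0$.

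By \eqref{AA}, in which $[\lambda\nu]\neq0$ by \eqref{H1}, steps at different sites commute.
In proving \eqref{shift} we may therefore make all the steps at site $n$ first, that is,
assume $h_m=0$ for $m\neq n$. The second formula is then the definition of
$\langle\bh+\be_n|$ if $h_n\leq p-2$. If $h_n=p-1$ it is the definition of $\Gamma_n$,
because the step lands in $\ell_{\boldsymbol0}=\mathbb{C}\langle\Omega|$. For $h_n\geq1$ the
first formula is the $(1,1)$ entry of \eqref{unit} at $\lambda=1/\xi_n^{(h_n-1)}$, applied to
$\langle\bh-\be_n|$. For $h_n=0$ both of its sides vanish, by \eqref{vac} and $a(\mu_n)=0$.
\end{proof}

As right SoV basis we take the dual basis, normalized by
\begin{equation}\label{right}
\langle\bk|\bh\rangle=\frac{\delta_{\bk,\bh}}{V(\bh)},\qquad
V(\bh)=\prod_{1\leq m<n\leq\N}\big(X_n^{(h_n)}-X_m^{(h_m)}\big).
\end{equation}
We shall see in section \ref{sec:compare} that this is the right basis of \cite{MNP1}.

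\section{Characterization of the $\cT$-spectrum}

In this section we first find the form of $\cT(\lambda)$ as a function of $\lambda$, and then
solve its spectral problem.

\subsection{Eigenvalues and eigenstates}

Set
\begin{equation}
\sa(\lambda)=\frac{[q\lambda^2]\,[\zeta_+\lambda q^{-1/2}]}{[\lambda^2]\,[\zeta_+]},\qquad
\ca(\lambda)=\sa(\lambda)\sA(\lambda),\qquad r_\pm=\frac{\zeta_\pm+1/\zeta_\pm}{[\zeta_\pm]} .
\end{equation}

\begin{lemma}\label{lem:T}
One has
\begin{equation}\label{Tform}
\cT(\lambda)=\sa(\lambda)\cA(\lambda)+\sa(1/\lambda)\cA(1/\lambda)+c_+(\lambda)\cB(\lambda).
\end{equation}
This is a polynomial in $\Lambda$ of degree at most $\N+2$. Its coefficient of
$\Lambda^{\N+2}$ and its values at $\Lambda=X$ and $\Lambda=-X$ are, in this order, the scalars
\begin{equation}\label{data}
\tau_\infty=\frac{\kappa_+\kappa_-e^{\tau_--\tau_+}}{[\zeta_+][\zeta_-]}\prod_{n=1}^{\N}\alpha_n\beta_n,
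\qquad(-1)^{\N}X\qdet M(1),\qquad-Xr_+r_-\qdet M(i).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:B}, $\cB(\lambda)/[\lambda^2/q]$ is invariant under
$\lambda\to1/\lambda$ and generically invertible. Cancelling it from \eqref{AB} at
$\nu=1/\lambda$ leaves
\[
[\lambda^2]\cD(\lambda)=[\lambda^2/q]\cA(1/\lambda)+[q]\cA(\lambda).
\]
Inserted in $\cT=a_+\cA+d_+\cD+c_+\cB$, this gives \eqref{Tform}. On $\ell_{\bh}$ the term
$c_+\cB$ equals $\tau_\infty(\Lambda^2-X^2)\prod_n(\Lambda-X_n^{(h_n)})$, so
$\cT(1/\lambda)=\cT(\lambda)$. Each of the matrices $Y=L_n,K_\pm$ satisfies
$Y(-\lambda)=-\sigma^zY(\lambda)\sigma^z$, so $\cT$ is also even. It is therefore a polynomial
in $\Lambda$, and the claims on its degree and top coefficient follow from
$a_+\cA+d_+\cD=O(\lambda^{2\N+3})$.

Finally $K_-(q^{1/2})=1$ and $K_-(iq^{1/2})=ir_-\sigma^z$. By \eqref{inv} and the parity of $L_n$,
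\[
\cU(q^{1/2})=(-1)^{\N}\qdet M(1),\qquad\cU(iq^{1/2})=ir_-\qdet M(i)\,\sigma^z .
\]
The two values follow from $\operatorname{tr}K_+(q^{1/2})=X$ and
$\operatorname{tr}K_+(iq^{1/2})\sigma^z=iXr_+$.
\end{proof}

Let $\cE$ be the set of scalar polynomials in $\Lambda$ of degree at most $\N+2$ with the
data \eqref{data}. It contains the set $\Sigma_\cT$ of eigenvalues $\tau(\lambda)$ of the
family $\cT(\lambda)$. For $\tau\in\cE$ define the $p\times p$ matrix
\begin{equation}\label{Dmat}
D_{\tau,n}=\begin{pmatrix}
\tau(\xi_n^{(0)})&-\ca(1/\xi_n^{(0)})&&\\
-\ca(\xi_n^{(1)})&\tau(\xi_n^{(1)})&\ddots&\\
&\ddots&\ddots&-\ca(1/\xi_n^{(p-2)})\\
-\sa(1/\xi_n^{(p-1)})\varrho_n^{(p-1)}&&-\ca(\xi_n^{(p-1)})&\tau(\xi_n^{(p-1)})
\end{pmatrix}.
\end{equation}
Its upper right corner is $-\ca(\xi_n^{(0)})=0$. With $w(\lambda)=\Lambda^2-X^2$, set also
\begin{equation}
\hat D_{\tau,n}=w_n\,D_{\tau,n}^{\,t}\,w_n^{-1},\qquad
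w_n=\operatorname{diag}\big(w(\xi_n^{(0)}),\dots,w(\xi_n^{(p-1)})\big).
\end{equation}
Away from its upper right corner, $\hat D_{\tau,n}$ has in row $h$ the entries
$-\cd(\xi_n^{(h)})$, $\tau(\xi_n^{(h)})$ and $-\cd(1/\xi_n^{(h)})$, where
\begin{equation}\label{dcoef}
\cd(\lambda)=\frac{w(\lambda)}{w(q/\lambda)}\,\ca(q/\lambda)
=\frac{[q\lambda^2]\,[\zeta_+q^{1/2}/\lambda]}{[\lambda^2/q^2]\,[\zeta_+]}\,\sA(q/\lambda)
\end{equation}
is the coefficient of the same name in \cite{MNP1}.

\begin{theorem}\label{main}
Assume \eqref{nilp}, \eqref{H1}, \eqref{H2} and
\begin{equation}\label{H3}
\mu_n^2\neq q^{-2h}\zeta_+^2\qquad(1\leq n\leq\N,\ 1\leq h\leq p-1).
\end{equation}
Then
\begin{equation}\label{spec}
\Sigma_\cT=\{\tau\in\cE:\ \det D_{\tau,n}=0\ \text{ for }n=1,\dots,\N\},
\end{equation}
and the spectrum is simple. More precisely, for $\tau\in\Sigma_\cT$ the kernels of
$D_{\tau,n}$ and $\hat D_{\tau,n}$ are lines. If $(Q_{\tau,n}^{(h)})_h$ and
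$(\hat Q_{\tau,n}^{(h)})_h$ span them, the following holds.
\begin{itemize}
\item[\textsf{I)}] The right eigenspace of $\tau$ is spanned by
\begin{equation}
|\tau\rangle=\sum_{\bh}V(\bh)\prod_{n=1}^{\N}Q_{\tau,n}^{(h_n)}\;|\bh\rangle .
\end{equation}
\item[\textsf{II)}] The left eigenspace of $\tau$ is spanned by
\begin{equation}
\langle\tau|=\sum_{\bh}V(\bh)\prod_{n=1}^{\N}\hat Q_{\tau,n}^{(h_n)}\;\langle\bh| .
\end{equation}
\item[\textsf{III)}] Let $\tau'\in\Sigma_\cT$, $\tau'\neq\tau$, and write
$\tau(\lambda)-\tau'(\lambda)=w(\lambda)\sum_{b=1}^{\N}y_b\Lambda^{b-1}$. Then for every $n$
\begin{equation}\label{orth}
\sum_{b=1}^{\N}\mathcal M_{n,b}\,y_b=0,\qquad\text{where}\quad
\mathcal M_{n,b}=\sum_{h=0}^{p-1}\hat Q_{\tau,n}^{(h)}Q_{\tau',n}^{(h)}\big(X_n^{(h)}\big)^{b-1},
\end{equation}
and $\langle\tau|\tau'\rangle=\det\mathcal M=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Identify $\cH$ with $(\mathbb{C}^p)^{\otimes\N}$ anew, through the coordinates
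$\langle\bh|\,\cdot\,\rangle$, and let $D_{\tau,n}$ and $w_n$ act on the $n$-th factor. Let
$\sX_n$ and $\sV$ be the diagonal operators with entries $X_n^{(h_n)}$ and $V(\bh)$. Both
$w_n$ and $\sV$ are invertible by \eqref{H1}.

Fix $\tau\in\cE$. By Lemma \ref{lem:T} there are operators $t_1,\dots,t_\N$ with
\[
\tau(\lambda)-\cT(\lambda)=w(\lambda)\sum_{b=1}^{\N}\Lambda^{b-1}t_b .
\]
The right and left eigenspaces of $\tau$ are the common right and left kernels of the
$t_b$. Apply $\langle\bh|$ to this identity at $\lambda=\xi_n^{(h_n)}$. The term $\cB$ in
\eqref{Tform} drops out, and by \eqref{shift} the left side becomes
$\langle\bh|D_{\tau,n}$. As $\bh$ is arbitrary,
\begin{equation}\label{row}
\sum_{b=1}^{\N}\sX_n^{b-1}\,t_b=E_n,\qquad E_n=w_n^{-1}D_{\tau,n},\qquad n=1,\dots,\N .
\end{equation}
This is a linear system for the $t_b$. Its matrix $(\sX_n^{b-1})$ has commuting entries and
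determinant $\sV$. The cofactor $S_{nb}$ does not contain $\sX_n$, so it commutes with $E_n$,
and Cramer's rule gives
\begin{equation}\label{cramer}
\sV\,t_b=\sum_nS_{nb}E_n=\sum_nE_nS_{nb}.
\end{equation}
Since $\sum_bS_{mb}\sX_n^{b-1}=\delta_{mn}\sV$, the second form implies the mirror image of \eqref{row}:
\begin{equation}\label{col}
\sum_{b=1}^{\N}t_b\,\sX_n^{b-1}=\sV^{-1}E_n\sV .
\end{equation}

By \eqref{row} and \eqref{cramer}, a vector is killed by all the $t_b$ if and only if it is
killed by all the $E_n$. By \eqref{col} and \eqref{cramer}, a covector $\psi$ is killed by
all the $t_b$ if and only if $\psi\sV^{-1}$ is killed by all the $E_n$. The $E_n$ act on
different tensor factors, and $E_n^{\,t}=w_n^{-1}\hat D_{\tau,n}$. So the right and left
eigenspaces are
\[
\bigotimes_{n=1}^{\N}\ker D_{\tau,n}\qquad\text{and}\qquad
\Big(\bigotimes_{n=1}^{\N}\ker\hat D_{\tau,n}\Big)^{t}\,\sV .
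\]
This proves \eqref{spec}. By \eqref{H1}, \eqref{H2} and \eqref{H3}, the entries just above
the diagonal in \eqref{Dmat} are nonzero. A vector of $\ker D_{\tau,n}$ is thus determined
by its first component, and $D_{\tau,n}$ and $\hat D_{\tau,n}$ have rank at least $p-1$. In
view of \eqref{right}, this gives the simplicity, \textsf{I)} and \textsf{II)}.

If $E_n'$ is the matrix attached to $\tau'$, then $E_n-E_n'=\sum_by_b\sX_n^{b-1}$. Multiplying
by $\hat Q_{\tau,n}^{\,t}$ on the left and by $Q_{\tau',n}$ on the right gives \eqref{orth}.
Expanding the Vandermonde determinant in
$\langle\tau|\tau'\rangle=\sum_{\bh}V(\bh)\prod_n\hat Q_{\tau,n}^{(h_n)}Q_{\tau',n}^{(h_n)}$
gives $\det\mathcal M$, which vanishes because $(y_b)\neq0$.
\end{proof}

\subsection{Comparison with the original statement}\label{sec:compare}

\paragraph{Hypotheses.} Condition \eqref{H3} and $\mu_n^{4p}\neq1$ are among the assumptions
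of \cite[Theorem 5.1]{MNP1}. Condition \eqref{H2} and the rest of \eqref{H1} say only that
the denominators in the formulas of \cite{MNP1} for the SoV bases and their scalar products
are nonzero. So Theorem \ref{main} applies whenever that statement has a meaning. We do not
need the conditions $\ca(\xi_n^{(h)})\neq0$, $h\geq1$, which are also used there.

\paragraph{Bases.} Up to an overall factor, \eqref{left} is the left basis of \cite{MNP1}.
The right basis is generated there from $|e_{(p-1,\dots,p-1)}\rangle$ by the rule
\begin{equation}\label{Drule}
\cD(\xi)|\bh\rangle=\frac{[\xi^2]}{[\xi^2/q^2]}\,\sA(q/\xi)\,|\bh-\be_n\rangle,\qquad
\xi=\xi_n^{(h_n)},\quad h_n\geq1 .
\end{equation}
Our vector $|p-1,\dots,p-1\rangle$ is proportional to $|e_{(p-1,\dots,p-1)}\rangle$, because
$\cB(\lambda)$ is lower triangular. Moreover \eqref{col}, which does not use \eqref{H3}, says
for $h_n\geq1$ that
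\[
\cT(\xi)|\bh\rangle=\cd(\xi)|\bh-\be_n\rangle+\cd(1/\xi)|\bh+\be_n\rangle .
\]
The bases do not depend on $K_+$, so we may take $\kappa_+=0$ and $\zeta_+=q^{-1/2}/\xi$.
Then $\cT(\xi)=-[q\xi^2]\cD(\xi)/[\zeta_+]$ and $\cd(1/\xi)=0$, and \eqref{dcoef} gives
\eqref{Drule}. Hence the right bases also agree up to an overall factor.

\paragraph{Corrections.} The first and third constants in \eqref{data} agree only up to sign
with those displayed in \cite{MNP1}. The substantial difference is the lower left entry of
\eqref{Dmat}, which is $-\ca(1/\xi_n^{(p-1)})$ in \cite{MNP1}, together with the
corresponding entry of $\hat D_{\tau,n}$. If $\Delta_n(\tau)$ is the determinant of the
tridiagonal part of \eqref{Dmat}, our equations and those of \cite{MNP1} are respectively
\begin{equation}
\Delta_n(\tau)=\Gamma_n\prod_{h=0}^{p-1}\sa(1/\xi_n^{(h)})\qquad\text{and}\qquad
\Delta_n(\tau)=\prod_{h=0}^{p-1}\ca(1/\xi_n^{(h)}).
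\end{equation}
The right sides do not depend on $\tau$. So either the matrices coincide, or no eigenvalue
solves the second system. Theorem \ref{main} therefore contains every valid case of the
original statement.

That the second system cannot hold in general is visible without our results. The
replacement $\mu_n\to-\mu_n$ changes neither the model nor $\Delta_n(\tau)$. But it reverses
the sign of the generically nonzero product $\prod_h\ca(1/\xi_n^{(h)})$, since $\ca$ is an
odd function and $p$ is odd. No choice of sign repairs this: for $\kappa_+=0$ the second
system does not contain $\tau_-$, whereas $\Gamma_n$ generically does, by \eqref{Gamma}.

The two matrices do coincide in the case studied in section 6 of \cite{MNP1},
\begin{equation}\label{double}
d_n=-q^{2j_n-1}c_n\qquad(1\leq n\leq\N).
\end{equation}
Indeed, then $d(\mu_n/q)=0$, so $\ca(1/\xi_n^{(p-1)})=0$, and $\Gamma_n=0$ by Proposition \ref{prop:Gamma}.

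\section{A functional equation for the $\cT$-spectrum}

Under \eqref{double}, Theorem \ref{main} leads to an inhomogeneous Baxter equation by the
interpolation argument of \cite{KMN14,MNP1}. We normalize the coefficient differently from
\cite[Theorem 6.1]{MNP1}, so that the inhomogeneous term is a single product:
\begin{equation}
\bar\ca(\lambda)=f(\lambda)\ca(\lambda),\qquad f(\lambda)=(-1)^{\N}q^{1/2}/\lambda,\qquad
\varphi_n^{(h)}=\prod_{k=0}^{h-1}f(1/\xi_n^{(k)}).
\end{equation}

\begin{corollary}
Assume \eqref{double} and the hypotheses of Theorem \ref{main}. For $\tau\in\Sigma_\cT$ there
are a constant $c$ and a nonzero polynomial $Q$ in $\Lambda$, of degree at most $(p-1)\N$, such that
\begin{equation}\label{TQ}
\tau(\lambda)Q(\lambda)-\bar\ca(\lambda)Q(\lambda/q)-\bar\ca(1/\lambda)Q(q\lambda)
=c\,w(\lambda)\prod_{n=1}^{\N}\prod_{h=0}^{p-1}\big(\Lambda-X_n^{(h)}\big).
\end{equation}
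Conversely, if $\tau\in\cE$ satisfies \eqref{TQ} and $Q(\xi_n^{(0)})\neq0$ for all $n$, then
$\tau\in\Sigma_\cT$, and one may take $Q_{\tau,n}^{(h)}=\varphi_n^{(h)}Q(\xi_n^{(h)})$.
\end{corollary}

\begin{proof}
Let $G$ be the left side of \eqref{TQ}, with $\tau\in\cE$ and $\deg Q\leq(p-1)\N$. It is even
and invariant under $\lambda\to1/\lambda$, hence rational in $\Lambda$. A pole at
$\Lambda=\pm2$ would be at least double in $\lambda$, while the poles of $\bar\ca$ there are
simple. So $G$ is a polynomial in $\Lambda$, of degree at most $p\N+2$. At $\lambda=q^{1/2}$
and $\lambda=iq^{1/2}$ we have $\bar\ca(1/\lambda)=0$, $Q(\lambda/q)=Q(\lambda)$ and, by
\eqref{data}, $\bar\ca(\lambda)=\tau(\lambda)$. Hence $w$ divides $G$, and \eqref{TQ} holds for
some $c$ exactly when all the $G(\xi_n^{(h)})$ vanish.

As $f(\lambda)f(q/\lambda)=1$, this means that
$\big(\varphi_n^{(h)}Q(\xi_n^{(h)})\big)_h\in\ker D_{\tau,n}$ for every $n$. The converse
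statement follows. For $\tau\in\Sigma_\cT$ these are at most $(p-1)\N$ independent linear
conditions on the $(p-1)\N+1$ coefficients of $Q$, so they have a nonzero solution.
\end{proof}

By \eqref{bh}, the diagonal operator with entries $\prod_nQ(\xi_n^{(h_n)})$ is proportional
to $\prod_j(\cB/b_-)(\lambda_j)$, where the $\Lambda(\lambda_j)$ are the roots of $Q$. In the
situation of the converse, $|\tau\rangle$ is thus obtained by applying this product to a
vector independent of $\tau$, as in the algebraic Bethe ansatz.

\section{Conclusions}

The spectrum of the open cyclic chain of \cite{MNP1} follows from the triangularity of
$\cB(\lambda)$, the shift relations \eqref{shift} and the two forms \eqref{cramer} of
Cramer's rule. The last step uses nothing about the model beyond \eqref{row}. Whenever a
left SoV basis leads to a system of that form, it provides the left eigenstates and their
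measure as well. The first step depends on \eqref{nilp}. We have not treated unconstrained
cyclic representations, nor a non-triangular $K_+$.

\appendix
\section{Appendix: the coefficient which closes the cycle}

We evaluate $\Gamma_n$ with the fusion procedure for open chains \cite{MezN92} and Baxter's
gauge vectors \cite{Bax73,CLSW03}. The answer involves Tarasov's averaged monodromy matrix
\cite{Tar92}, as the truncation identities of \cite{Nep02,Xu16} lead one to expect:
\begin{equation}
\mathbb M(z)=\mathbb L_\N(z)\cdots\mathbb L_1(z),\qquad
\mathbb L_m(z)=\begin{pmatrix}\alpha_m^pz-\beta_m^p/z&0\\
q^{p/2}(c_m^p+d_m^p)&\gamma_m^p/z-\delta_m^pz\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop:Gamma}
Assume \eqref{nilp} and \eqref{H1}, and let $z=\mu_n^p$ and $\chi=(\kappa_-/[\zeta_-])^p$. Then
\begin{equation}\label{Gamma}
\Gamma_n=(-1)^{\N}\chi\,\mathbb M_{11}(1/z)
\Big\{\big([\alpha_-^p\beta_-^p]\,z^{-1}+[\alpha_-^p/\beta_-^p]\,z\big)\mathbb M_{22}(z)
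+e^{p\tau_-}[z^2]\,\mathbb M_{21}(z)\Big\}.
\end{equation}
Under \eqref{double}, $\mathbb M_{21}(z)=\mathbb M_{22}(z)=0$, and so $\Gamma_n=0$.
\end{proposition}

\begin{proof}
The last assertion is immediate from $c_m^p+d_m^p=0$ and $(\gamma_n/\delta_n)^p=z^2$. To
prove \eqref{Gamma} we use repeatedly the identity
$\prod_{k=1}^{p}(yq^k+y'q^{-k})=y^p+y'^{\,p}$.

\emph{Fusion.} Put $x_j=q^{-j}/\mu_n$ and $\lambda_j=q^{1/2}x_j=1/\xi_n^{(j-1)}$. Take $p$
auxiliary spaces, and let $r_{jk}=R_{jk}(x_jx_k)/[qx_jx_k]$. For a matrix $Y(\lambda)$, let
$Y_k$ be $Y(\lambda_k)$ acting in the $k$-th space, and set
\[
Y^{(0)}=1,\qquad Y^{(k)}=Y^{(k-1)}\,r_{1k}\cdots r_{k-1,k}\,Y_k .
\]
From \eqref{RMM} and \eqref{inv} we get $\hat M_jr_{jk}M_k=M_kr_{jk}\hat M_j$, and by induction
\[
\cU^{(p)}=M_1\cdots M_p\,K_-^{(p)}\,\hat M_1\cdots\hat M_p .
\]
Take the matrix element between $\langle\Omega|\otimes\langle1\dots1|$ and
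$|e_{\boldsymbol0}\rangle\otimes|1\dots1\rangle$. On the left side the $r_{jk}$ fix
$\langle1\dots1|$, and each $\cB(\lambda_k)$ meets a covector of $\ell_{(k-1)\be_n}$, which it
kills. So we obtain $\Gamma_n$.

On the right side, $M_1\cdots M_p$ contributes $\prod_ja(x_j)=\mathbb M_{11}(1/z)$ by
\eqref{vac}. The first columns of the $\hat M_j$ give products of $p$ operators $D$ or $-C$.
Now $D$ preserves the eigenvalue of $\prod_mv_m$ and $C$ multiplies it by $q$, so only the
products with no $C$ or with $p$ of them survive. The first has matrix element
$\mathbb M_{22}(z)$, since $\langle\Omega|$ kills every $(L_m)_{12}$. For the second, write
$C=(L_\N)_{21}A'+(L_\N)_{22}C'$, where the primes refer to the first $\N-1$ sites. The same
counting at site $\N$ keeps only two terms of the product, and induction on $\N$ gives
$\langle\Omega|\prod_jC(1/\lambda_j)|e_{\boldsymbol0}\rangle=\mathbb M_{21}(z)$. Thus
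\begin{equation}\label{G1}
\Gamma_n=(-1)^{\N}\,\mathbb M_{11}(1/z)\big(\omega_0\,\mathbb M_{22}(z)-\omega_p\,\mathbb M_{21}(z)\big),
\end{equation}
where $\omega_0$ and $\omega_p$ are the components of $\omega=\langle1\dots1|K_-^{(p)}$ on
$\langle1\dots1|$ and $\langle2\dots2|$.

\emph{The component $\omega_p$.} The $r_{jk}$ conserve the number of indices $2$. So each
$K_-$ must contribute its entry $b_-$, and each $r_{jk}$ its diagonal entry
$[x_jx_k]/[x_{j-1}x_k]$. The product over $j<k$ telescopes to
$\prod_{k=1}^p[x_{k-1}x_k]/[x_0x_k]$. This equals $1$, because numerator and denominator run
over the same $p$ numbers. Hence
\begin{equation}\label{G2}
\omega_p=\prod_jb_-(\lambda_j)=-\chi\,e^{p\tau_-}[z^2].
\end{equation}

\emph{Symmetry of $\omega$.} Group the factors of $K_-^{(p)}$ which involve the spaces $j$ and
$j+1$. They form the pairs $r_{kj}r_{k,j+1}$ for $k<j$, the block
$K_{-,j}\,r_{j,j+1}K_{-,j+1}$, and the pairs $r_{jk}r_{j+1,k}$ for $k>j+1$. As
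$x_j/x_{j+1}=q$, the Yang--Baxter equation for $R$ and the reflection equation for $K_-$ move
$R_{j,j+1}(q)$ through each group. So $R_{j,j+1}(q)K_-^{(p)}=K'R_{j,j+1}(q)$ for some matrix
$K'$, and
\[
[q^2]\,\omega=\langle1\dots1|K'R_{j,j+1}(q).
\]
The two middle columns of $R(q)$ are equal, so $\omega$ is a symmetric tensor.

\emph{The component $\omega_0$.} Let $\phi(s)=(1,s)^t$ and
$\theta=e^{-\tau_-}/(\alpha_-\beta_-)$. Multiplying out, one finds
\[
K_-(\lambda)\,\phi(\theta/x)=\frac{g_-(\lambda)}{x}\,\phi(\theta x),\qquad
\frac{R(y)}{[qy]}\;\phi(s)\otimes\phi(qys)=\phi(qs)\otimes\phi(ys).
\]
Put $\Phi_k=\bigotimes_{j\leq k}\phi(\theta q^{j-k}/x_j)$. These two rules give
\[
r_{1k}\cdots r_{k-1,k}K_{-,k}\,\Phi_k=\frac{g_-(\lambda_k)}{x_k}\;\Phi_{k-1}\otimes\phi(\theta q^{1-k}x_k),
\]
so that $\omega\,\Phi_p=\prod_kg_-(\lambda_k)/x_k$. On the other hand
$\Phi_p=\bigotimes_j\phi(\theta\mu_nq^{2j})$, and the elementary symmetric functions of degrees
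$1,\dots,p-1$ in the numbers $\theta\mu_nq^{2j}$ vanish. Since $\omega$ is symmetric,
\[
\omega_0+\theta^pz\,\omega_p=\prod_k\frac{g_-(\lambda_k)}{x_k}
=\chi\,z\big([\alpha_-^p\beta_-^p/z^2]+[\alpha_-^p/\beta_-^p]\big).
\]
With \eqref{G2} this gives
$\omega_0=\chi\big([\alpha_-^p\beta_-^p]z^{-1}+[\alpha_-^p/\beta_-^p]z\big)$, and \eqref{G1}
becomes \eqref{Gamma}.
\end{proof}

\end{document}
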